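# A short proof of the Hamel–Rossi theorems on transition fronts of non-autonomous KPP equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel and Rossi determined the admissible past and future speeds of transition fronts of $u_t=u_{xx}+f(t,u)$, for KPP nonlinearities with limits as $t\to\pm\infty$. They also found the limiting profiles, apart from some critical cases. We give a short proof of their existence theorem and of its converse. It uses the comparison principle, the heat kernel and Sturm's sign-change lemma, and no classification of entire solutions. The proof needs no concavity, and it covers the critical cases that they left as a conjecture.

## 1. Results

### Setting

We consider solutions, always with values in $[0,1]$, of
$$u_t=u_{xx}+f(t,u),\qquad x\in\mathbb R. \tag{1}$$
The standing assumptions are those of [HR].

- The function $f\ge0$ is $C^1$ and uniformly Hölder continuous on $\mathbb R\times[0,1]$, $\partial_uf$ is bounded, and $f(t,0)=f(t,1)=0$.
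- The function $g(t,u)=f(t,u)/u$ is nonincreasing in $u$.
- As $t\to\pm\infty$, $f(t,u)/f_\pm(u)\to1$ uniformly in $u\in(0,1)$. Here $f_\pm\in C^1([0,1])$ vanish at $0$ and $1$ and are positive in between.

Put $g_\pm(u)=f_\pm(u)/u$, extend $g$ and $g_\pm$ continuously to $u=0$, and set
$$\mu(t)=g(t,0),\quad \mu_\pm=g_\pm(0)>0,\quad d_\pm(t)=\max_u|g(t,u)-g_\pm(u)|,\quad \Gamma_\pm(k)=k+\frac{\mu_\pm}{k}.$$
Then $d_\pm(t)\to0$ as $t\to\pm\infty$, and $\Gamma_\pm$ is a decreasing bijection from $(0,\sqrt{\mu_\pm}]$ onto $[2\sqrt{\mu_\pm},\infty)$. For $c\ge2\sqrt{\mu_\pm}$, let $\phi_c^\pm$ be the travelling wave of speed $c$ for $f_\pm$, normalized by $\phi_c^\pm(0)=1/2$.

A *transition front* is a solution on $\mathbb R^2$ such that, for some function $X$,
$$u(t,X(t)+y)\to1\ \ (y\to-\infty),\qquad u(t,X(t)+y)\to0\ \ (y\to+\infty),\qquad\text{uniformly in }t. \tag{2}$$
The strong maximum principle gives $0<u<1$. After changing $X$ by a bounded function, we always take
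$$X(t)=\min\{x:u(t,x)=1/2\}.$$
Thus $u(t,x)\ge1/2$ for $x\le X(t)$.

The *past and future speeds* are $c_\pm=\lim_{t\to\pm\infty}X(t)/t$, when these limits exist. A pair $(c_-,c_+)$ is *admissible* if
$$c_\pm=\Gamma_\pm(\kappa_\pm),\qquad 0<\kappa_-\le\sqrt{\mu_-},\qquad 0<\kappa_+\le\min(\kappa_-,\sqrt{\mu_+}).$$
Convergence of the profile means
$$u(t,X(t)+\cdot)\to\phi^\pm_{c_\pm}\quad\text{in }C^2(\mathbb R)\text{ as }t\to\pm\infty. \tag{P$_\pm$}$$

The following further hypotheses will appear, with $C>0$ and $\omega\in(0,1]$.

- **(R)** $\mu(t)-g(t,u)\le Cu^\omega$ on $\mathbb R\times[0,1]$.
- **(R$_\pm$)** $\mu(t)-g(t,u)\le Cu^\omega+\zeta(t)$ on $\mathbb R_\pm\times[0,1]$, for some $\zeta\in L^1(\mathbb R_\pm)$.
- **(L$_\pm$)** $d_\pm\in L^1(\mathbb R_\pm)$.

### Previous results

Hamel and Rossi proved the following.

*Existence* [HR, Theorem 1.3]. Under (R), every admissible pair is realized by a front with $u_x<0$. This front satisfies (P$_\pm$), except possibly when $\kappa_+=\kappa_-=\sqrt{\mu_-}<\sqrt{\mu_+}$.

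*Converse* [HR, Theorem 1.4]. Suppose that $f_-$ is $C^2$ and concave, and that $\sup_u|f/f_--1|$ has a continuous integrable majorant on $(-\infty,0)$. Then, for every front, the upper limits of $X(t)/t$ at $\pm\infty$ are finite, and the lower limits $c_\pm$ form an admissible pair. If $c_->2\sqrt{\mu_-}$, they are limits. If moreover $\sup_u|f/f_+-1|$ has such a majorant on $(0,\infty)$, then (P$_\pm$) hold.

They conjectured that the restriction $c_->2\sqrt{\mu_-}$ is unnecessary.

I know of no proof other than the original one. Its existence part treats five cases. It uses the fronts of Nadin–Rossi [NR], the critical front of Nadin [N], and a Liouville theorem of Berestycki–Hamel [BH]. The converse also uses the Hamel–Nadirashvili representation of entire solutions by measures [HN], the analysis of those solutions in [HR2], and Uchiyama's convergence theorems [U].

Recently Guo, Wang and Zhou [GWZ] extended the classification of [HN] to all entire solutions, for autonomous concave $C^2$ nonlinearities. This may give another route to the critical case for such nonlinearities.

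### What is proved here

**Theorem A.** *Assume (R$_-$), and let $u$ be any transition front.*

1. *The speeds $c_\pm$ exist and form an admissible pair. The limit $\lambda=-\lim_{x\to\infty}x^{-1}\ln u(0,x)$ exists, and $\kappa_+=\min(\lambda,\sqrt{\mu_+})$.*
2. *(P$_-$) holds. If either (R$_+$) or (L$_+$) holds, then (P$_+$) holds.*

**Theorem B.** *Assume (R). Every admissible pair is the pair of speeds of a transition front satisfying $u_x<0$, (P$_-$) and (P$_+$).*

These statements contain both theorems of [HR]. Indeed, $d_\pm\le\mu_\pm\sup_u|f/f_\pm-1|$, so the integrability hypotheses of [HR] imply (L$_\pm$). If $f_-\in C^2$, then $\mu(t)-g(t,u)\le Cu+2d_-(t)$, so (L$_-$) implies (R$_-$).

The main contribution is the proof, which uses none of the results listed above. It also removes concavity, the exceptional case in the existence theorem, and the restriction $c_->2\sqrt{\mu_-}$. Under (R), it needs no rate for the convergence $f\to f_\pm$. The separate criterion for an entire solution to be a front [HR, Theorem 1.7] is not treated here.

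There are two main steps. A three-point inequality for the tail of a front, read off from the heat kernel of a half-line, gives both speeds (§4). The speed then determines the profile, by one argument that serves for both ends of time and for all speeds (§5).

## 2. Classical tools

We use the maximum principle and interior parabolic estimates freely. Write $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $u(t)=u(t,\cdot)$.

**Comparison.** Since $0\le g\le\mu$,
$$G_{t-s}*u(s)\le u(t)\le e^{\int_s^t\mu}\,G_{t-s}*u(s)\qquad(s<t). \tag{3}$$
Suppose that $v$ solves (1) with $g$ replaced by $\tilde g\le g+d(t)$, where $d\ge0$. For $M\ge1$ and $t\ge s$,
$$v(s)\le Mu(s)\quad\Longrightarrow\quad v(t)\le Me^{\int_s^td}\,u(t). \tag{4}$$
Indeed, $M^{-1}e^{-\int_s^td}v$ is a subsolution of (1), because $g$ is nonincreasing (compare [HR, Lemma 3.3]).

**Sign changes.** Say that a function $z$ has *type* $(+,-)$ if there are no $x_1<x_2$ with $z(x_1)<0<z(x_2)$. This property is closed under pointwise limits. Sturm's lemma states that it is preserved in time by bounded solutions of $z_t=z_{xx}+q(t,x)z$ with $q$ bounded; see [KPP, B, A].

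Write $a\succeq b$, and say that $a$ is *steeper* than $b$, if $a-b(\cdot+h)$ has type $(+,-)$ for every $h$. This relation is preserved by translations, by pointwise limits and by the flow of (1). If $a,b$ are continuous and one of them is strictly decreasing, then
$$a\succeq b,\ \ a(x_0)=b(x_0)\quad\Longrightarrow\quad a\ge b\text{ on }(-\infty,x_0],\ \ a\le b\text{ on }[x_0,\infty). \tag{5}$$
Otherwise a small shift of the strictly decreasing function would produce the forbidden sign pattern.

**Travelling waves.** Fix one of the two limiting equations, and let $c^*=2\sqrt{\mu_\pm}$. The equation $\phi''+c\phi'+f_\pm(\phi)=0$ has a solution decreasing from $1$ to $0$ exactly when $c\ge c^*$. This solution is strictly decreasing and unique up to translation [KPP, AW]. By compactness and uniqueness, $\phi_c$ depends continuously on $c\ge c^*$.

We also use the original theorem of [KPP]: *the solution $S$ with datum $\mathbf 1_{x<0}$, centred at its level $1/2$, converges to $\phi_{c^*}$.* We recall the argument, which needs only $f_\pm\in C^1$.

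A step is steeper than every $[0,1]$-valued function, so $S(t)\succeq S(t')\succeq\phi_{c^*}$ for $0<t<t'$. By (5), the centred profiles are monotone in $t$ at each point. They converge uniformly to some $W$ with $W\ge\phi_{c^*}$ on $\mathbb R_-$ and $W\le\phi_{c^*}$ on $\mathbb R_+$. The solution with datum $W$ is therefore a translate of $W$ at every time, so it is a travelling wave. Since $W\le2\phi_{c^*}$, its speed is at most $c^*$ by (4). Hence $W=\phi_{c^*}$.

## 3. Three elementary estimates

This section uses only the standing assumptions. In §§3–5, $u$ is a transition front. Constants may depend on $f$, $u$ and fixed parameters, but not on times or positions. The letter $I$ denotes $\mathbb R_-$, $\mathbb R_+$ or $\mathbb R$, and $m_I$ denotes respectively $\mu_-$, $\mu_+$ or $\min(\mu_-,\mu_+)$. Both half-lines contain $0$.

**Lemma 1.** *For all $t,x,h$, we have $u(t,x+h)\le e^{\sqrt{\mu_-}|h|}u(t,x)$.*

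For autonomous concave $f$, this bound is in [GWZ, Theorem 2.1]. The proof below follows the idea of Wang's Harnack inequality [W], an integrated relative of Hamilton's gradient estimate [H].

*Proof.* Let $h\ne0$ and $s<t$. Put $b=h/(t-s)$ and $\varepsilon=|b|/(2\sqrt{\mu_-})$. For $\sigma\in[s,t]$, define
$$v(\sigma,x)=u(\sigma,x+b(\sigma-s)),\qquad a(\sigma)=\int_s^\sigma\Big(\varepsilon\mu+\frac{(1+\varepsilon)b^2}{4\varepsilon}\Big),\qquad w=e^{-a}v^{1+\varepsilon}\le v.$$
With $p=v_x/v$, we have $bp-\varepsilon p^2\le b^2/(4\varepsilon)$, and so
$$\frac{w_\sigma-w_{xx}}{w}=(1+\varepsilon)\big(bp-\varepsilon p^2+g(\sigma,v)\big)-a'\le g(\sigma,v)\le g(\sigma,w).$$
Thus $w$ is a subsolution with $w(s)\le u(s)$. Hence $u(t,x+h)^{1+\varepsilon}\le e^{a(t)}u(t,x)$. As $s\to-\infty$, we have $\varepsilon\to0$ and $a(t)\to\sqrt{\mu_-}|h|$. ∎

**Lemma 2.** *Let $k\ge0$, $0\le\gamma<m_I-k^2$ and $a>0$. There is $C$ such that, for all $s\le t$ in $I$ and all $x$,*
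$$u(s,x)\ge ae^{-\gamma(t-s)}\quad\Longrightarrow\quad X(t)\ge x+2k(t-s)-C.$$

*Proof.* We use the usual compactly supported subsolution (compare [AW]). Choose $\theta>0$ with $m'=\gamma+k^2+\theta^2<m_I$. For small $\delta>0$, the function $\rho(\sigma)=(m'-g(\sigma,\delta))^+$ has bounded support in $I$. Put $z=y-x-2k(\sigma-s)$ and
$$w(\sigma,y)=\eta\,e^{\gamma(\sigma-t)-\int_s^\sigma\rho}\,e^{-kz}\cos\theta z,\qquad s\le\sigma\le t,\quad |z|\le\frac{\pi}{2\theta}.$$
For a small constant $\eta>0$, we have $w\le\delta$, and also $w(s)\le u(s)$ by Lemma 1. Moreover,
$$w_\sigma-w_{yy}=(m'-\rho)w\le g(\sigma,\delta)w\le f(\sigma,w).$$
So $w\le u$. In particular $u(t,x+2k(t-s))\ge\eta e^{-\int_I\rho}$, and (2) gives the claim. ∎

Say that $X$ has *uniform speed at least $c$ on $I$* if, for every $\varepsilon>0$,
$$X(t)-X(s)\ge(c-\varepsilon)(t-s)-C_\varepsilon\qquad\text{for all }s\le t\text{ in }I.$$
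Define *at most $c$* in the same way. *Uniform speed $c$* means that both hold.

Call $k>0$ a *lower exponent on $I$* if, for some $a>0$,
$$u(t,X(t)+y)\ge ae^{-ky}\qquad\text{for all }t\in I,\ y\ge0.$$

**Lemma 3.**

*(a) There are $C,\beta>0$ such that $|X(t)-X(s)|\le C(1+|t-s|)$ and $u(t,X(t)+y)\le Ce^{-\beta y}$ for all $s,t,y$.*

*(b) $X$ has uniform speed at least $2\sqrt{m_I}$ on $I$.*

*(c) If $k<\sqrt{\mu_\pm}$ is a lower exponent on $\mathbb R_\pm$, then $X$ has uniform speed at least $\Gamma_\pm(k)$ there.*

*(d) If $k>0$ and $u(s,X(s)+y)\le Ae^{-ky}$ for all $y$, then for $t\ge s$,*
$$X(t)-X(s)\le\int_s^t\Big(k+\frac{\mu}{k}\Big)+\frac{\ln 2A}{k}.$$

*Proof.* (a) By (2) and (3), $u(t,X(s)+y)$ tends to $1$ as $y\to-\infty$ and to $0$ as $y\to+\infty$, uniformly for $0\le t-s\le1$. This gives the first bound. For the second, let $\gamma=m_{\mathbb R}/2$ and define $t\ge s$ by $u(s,X(s)+y)=e^{-\gamma(t-s)}$. Lemma 2 with $k=0$ gives $y\le X(t)-X(s)+C\le C'(1+t-s)$, as required.

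(b) Apply Lemma 2 with $x=X(s)$ and $\gamma=0$, and let $k\uparrow\sqrt{m_I}$.

(c) Apply Lemma 2 with $x=X(s)+\gamma(t-s)/k$. This gives the speed $2k+\gamma/k$. Let $\gamma\uparrow\mu_\pm-k^2$.

(d) Evaluate the upper bound in (3) at $X(t)$, using $G_\tau*e^{-kx}=e^{k^2\tau-kx}$. ∎

## 4. The speeds

Assume (R$_-$). Given $k>0$, put
$$F_t(y)=\frac{e^{ky}\,u(t,X(t)+y)}{y},\qquad y\ge1.$$
The key lemma says that once $F_t$ is large, it cannot become small further to the right. Comparison with a Dirichlet problem on a moving half-line is familiar from [HNRR]. Here the half-line is run backwards in time.

**Lemma 4 (three-point inequality).** *Let $I=\mathbb R_-$, or let $I=\mathbb R$ and assume (R$_+$) as well. For $0<k<\sqrt{m_I}$, there is $C_k$ such that*
$$F_t(y)\le C_k\big(1+F_t(z)\big)\qquad\text{for all }t\in I,\ 1\le y\le z.$$

*Proof.* Fix $t\in I$. For $\sigma\le0$ and $\xi\ge0$, set
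$$H(\sigma,\xi)=u\big(t+\sigma,\,X(t)+2k\sigma+\xi\big)\exp\Big(k\xi+k^2\sigma-\int_t^{t+\sigma}\mu\Big).$$
Then $H(0,\xi)=\xi F_t(\xi)$ and $H_\sigma=H_{\xi\xi}-VH$, where $V=\mu(t+\sigma)-g(t+\sigma,u)\ge0$.

Since $2k<2\sqrt{m_I}$, Lemma 3(b) shows that the front recedes linearly from this half-line as $\sigma\to-\infty$. By Lemma 3(a), $u\le Ce^{-\delta|\sigma|}$ on the half-line, with $C,\delta>0$ independent of $t$. Our hypothesis on $\mu-g$ now gives
$$\int_{-\infty}^0\sup_{\xi\ge0}V(\sigma,\xi)\,d\sigma\le B,$$
with $B$ independent of $t\in I$.

Let $\Theta$ solve the heat equation on $(-n,0]\times(0,\infty)$, with the same initial and boundary values as $H$. The maximum principle, for functions of at most exponential growth, gives $e^{-B}\Theta\le H\le\Theta$. The half-line formula reads $\Theta(0,\xi)=P(\xi)+D(\xi)$, where
$$P(\xi)=\xi\int_0^n\frac{G_\tau(\xi)}{\tau}H(-\tau,0)\,d\tau,\qquad 
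D(\xi)=2e^{-\xi^2/4n}\int_0^\infty\sinh\Big(\frac{\xi\xi'}{2n}\Big)G_n(\xi')H(-n,\xi')\,d\xi'.$$
Both terms are nonnegative. The function $P(\xi)/\xi$ is decreasing, and $e^{\xi^2/4n}D(\xi)/\xi$ is increasing. Therefore
$$F_t(y)\le P(1)+e^{z^2/4n}\frac{D(z)}{z}\le e^B\big(e^k+e^{z^2/4n}F_t(z)\big).$$
Let $n\to\infty$. ∎

**Lemma 5.** *Let $0<k<\sqrt{\mu_-}$ and $y_0\ge1$, and take $C_k$ from Lemma 4 with $I=\mathbb R_-$. There is $a>0$ with the following property. If $F_s(y_0)\ge2C_k$ for some $s\le0$, then*
$$u(t,X(t)+h)\ge ae^{-kh}\qquad\text{for all }t\ge s,\ h\ge0.$$

*Proof.* Lemma 4 gives $F_s(z)\ge1$ for all $z\ge y_0$. Put $W(y)=e^{ky}u(s,X(s)+y)$. We claim that $W(y)\le MW(z)$ for all real $y\le z$, with $M\ge1$ independent of $s$. There are three cases.

- If $z\le y_0$, Lemma 1 and the choice of $X$ give $u(s,X(s)+z)\ge\frac12e^{-\sqrt{\mu_-}y_0}$. So $W(y)\le e^{kz}\le2e^{\sqrt{\mu_-}y_0}W(z)$.
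- If $z\ge y_0$ and $y\le1$, then $W(y)\le e^k\le e^kW(z)$.
- If $z\ge y_0$ and $y\ge1$, Lemma 4 gives $W(y)=yF_s(y)\le2C_kzF_s(z)=2C_kW(z)$.

The claim says that $u(s,\cdot)\le Me^{kh}u(s,\cdot+h)$ for $h\ge0$. By (4), this inequality persists for $t\ge s$. Evaluate it at $X(t)$. ∎

### Proof of Theorem A(1)

Let $\kappa_-$ be the infimum of the lower exponents on $\mathbb R$, and let $\lambda$ be the infimum of the lower exponents on $\mathbb R_+$. By Lemmas 1 and 3(a),
$$0<\lambda\le\kappa_-\le\sqrt{\mu_-}. \tag{6}$$
Put $\kappa_+=\min(\lambda,\sqrt{\mu_+})$ and $c_\pm=\Gamma_\pm(\kappa_\pm)$. This pair is admissible. By Lemma 3(b,c), $X$ has uniform speed at least $c_\pm$ on $\mathbb R_\pm$. It remains to prove the upper bounds.

*The future.* Let $0<k<\lambda$. Since $k$ is not a lower exponent on $\mathbb R_+$, Lemma 5 forces $F_0<2C_k$ on $[1,\infty)$. Applying this to a slightly larger exponent absorbs the factor $y$. So, for every $k\in(0,\lambda)$,
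$$u(0,X(0)+y)\le A_ke^{-ky}\qquad(y\in\mathbb R). \tag{7}$$
Together with the definition of $\lambda$, this gives $-x^{-1}\ln u(0,x)\to\lambda$. Lemma 3(d), with $k\uparrow\kappa_+$, gives $\limsup_{t\to\infty}X(t)/t\le c_+$.

*The past.* Let $0<k<\kappa_-$. For each fixed $y\ge1$, we have $F_s(y)<2C_k$ for all sufficiently negative $s$. Otherwise Lemma 5, whose constant does not depend on $s$, would make $k$ a lower exponent on $\mathbb R$. Absorbing the factor $y$ as before, we get
$$\limsup_{s\to-\infty}u(s,X(s)+y)\le Ae^{-ky}\qquad(y\in\mathbb R).$$
Let $c>\Gamma_-(k)$. By (3) and Fatou's lemma, which applies since $u\le1$,
$$\limsup_{s\to-\infty}u(s+\tau,X(s)+c\tau)\le Ae^{-k(c-\Gamma_-(k))\tau}.$$
Fix $\tau$ so large that the right side is less than $1/2$. Then $X(s+\tau)\le X(s)+c\tau$ for all sufficiently negative $s$. Summing these inequalities, and using Lemma 3(a) for the remaining intervals of bounded length, shows that $X$ has uniform speed at most $c$ on $\mathbb R_-$. Finally let $c\downarrow\Gamma_-(k)$ and $k\uparrow\kappa_-$. ∎

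We record a little more:
$$X\text{ has uniform speed }c_-\text{ on }\mathbb R_-.\ \text{ Under (R}_+\text{), it has uniform speed }c_+\text{ on }\mathbb R_+. \tag{8}$$
The first statement was just proved. For the second, let $0<k<\kappa_+$, so that $k<\sqrt{m_{\mathbb R}}$. By (3) and (7), with a slightly larger exponent, $F_t(z)\to0$ as $z\to\infty$ for each $t\ge0$. Lemma 4 with $I=\mathbb R$ then bounds $F_t$ uniformly in $t\ge0$. Absorbing the factor $y$ once more, we can apply Lemma 3(d) for every $k<\kappa_+$, with $A$ independent of $s\ge0$. This proves (8).

## 5. The speed determines the profile

We prove Theorem A(2). The idea of comparing with neighbouring waves through sign changes goes back to [KPP], Bramson [B] and Lau [L].

Fix one end of time and drop the index $\pm$. In this section $\mu$ is thus the constant $\mu_\pm$, and $c=\kappa+\mu/\kappa$ with $0<\kappa\le\sqrt\mu$.

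Let $t_n\to\pm\infty$. By Lemma 1 and (2), a subsequence of $u(t_n,X(t_n)+\cdot)$ converges uniformly to a continuous function $U$ with $U(0)=1/2$. Uniform Schauder estimates upgrade this to convergence in $C^2(\mathbb R)$. It suffices to show that $U=\phi_c$.

**Step 0: a time scale.** There are $\tau_n\to\infty$, with $\tau_n=o(|t_n|)$, such that
$$\int_{t_n-\tau_n}^{t_n}d\to0,\qquad X(t_n+\sigma\tau_n)-X(t_n)=c\sigma\tau_n+o(\tau_n)\quad\text{for each }\sigma\in\mathbb R. \tag{9}$$
When (8) applies, the second property holds for any such $\tau_n$, and the first holds if $\tau_n$ grows slowly enough. Under (L$_+$), the first holds for any such $\tau_n$. The second then holds for $\tau_n=t_n\sqrt{\varepsilon_n}$, where $\varepsilon_n=t_n^{-1}+\sup_{t\ge t_n/2}|X(t)/t-c|$.

Let $v_n$ solve the limiting equation on $[-\tau_n,0]$ with initial datum
$$a_n(x)=u(t_n-\tau_n,X(t_n)+x).$$
By (9) and by (4), used in both directions, $v_n(0,\cdot)\to U$.

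**Step 1: the size of the datum.** We claim that
$$\limsup_{n\to\infty}\tau_n^{-1}\ln a_n(r\tau_n)\le-\kappa(r+c),\qquad\text{locally uniformly in }r\in\mathbb R. \tag{10}$$
By Lemma 1, the functions on the left are uniformly Lipschitz in $r$, so we may fix $r$. The claim is trivial for $r\le-c$.

For $r>-c$, take $0<k<\kappa$ and $0<\sigma<(r+c)/(c-2k)$. Put $\gamma=k(c-2k)$. Since $2k<c<\Gamma(k)$, we have $0<\gamma<\mu-k^2$. Suppose that $a_n(r\tau_n)\ge e^{-\gamma\sigma\tau_n}$ for infinitely many $n$. For those $n$, Lemma 2 gives
$$X(t_n+(\sigma-1)\tau_n)-X(t_n)\ge(r+2k\sigma)\tau_n-C.$$
By (9), $c(\sigma-1)\ge r+2k\sigma$, contrary to the choice of $\sigma$. So the left side of (10) is at most $-k(c-2k)\sigma$. Let $\sigma\uparrow(r+c)/(c-2k)$, and then $k\uparrow\kappa$.

**Step 2: only the part near $-2\kappa\tau_n$ matters.** For every closed set $J$ not containing $-2\kappa$, and every $x$,
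$$e^{\mu\tau_n}\,G_{\tau_n}*(a_n\mathbf 1_{\tau_nJ})(x)\to0. \tag{11}$$
Indeed, the left side is at most
$$\sqrt{\tau_n}\int_Je^{xr/2}\,e^{(\mu-r^2/4)\tau_n}a_n(r\tau_n)\,dr.$$
The part with $|r|\ge4\sqrt\mu$ tends to $0$ because $a_n\le1$. The rest tends to $0$ by (10), because
$$\mu-\frac{r^2}{4}-\kappa(r+c)=-\Big(\frac r2+\kappa\Big)^2.$$

**Step 3: comparison with other waves.** Let $\kappa'\in(0,\sqrt\mu]$ with $\kappa'\ne\kappa$. Put $c'=\Gamma(\kappa')$, fix $h\in\mathbb R$, and set
$$b_n(x)=\phi_{c'}(x+c'\tau_n+h).$$
A travelling wave is itself a transition front of the limiting equation. So (10) and (11) hold for $b_n$, with $\kappa',c'$ in place of $\kappa,c$.

The difference $v_n(t,x)-\phi_{c'}(x-c't+h)$ solves $z_t=z_{xx}+q_nz$. Here $q_n$ is bounded, and $q_n\le\mu$ because $f_\pm'\le g_\pm\le\mu$.

Suppose first that $\kappa'<\kappa$. Cut the initial difference at $y_n=-(\kappa+\kappa')\tau_n$:
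$$a_n-b_n=\Big[(a_n-b_n)^+\mathbf 1_{x\le y_n}-(b_n-a_n)^+\mathbf 1_{x>y_n}\Big]+e_n,\qquad |e_n|\le b_n\mathbf 1_{x\le y_n}+a_n\mathbf 1_{x\ge y_n}.$$
Evolve the two terms separately by the linear equation. The bracket has type $(+,-)$, and keeps this type by Sturm's lemma. The solution with datum $e_n$ is bounded in modulus at time $0$ by $e^{\mu\tau_n}G_{\tau_n}*|e_n|$. This tends to $0$ pointwise by (11), since
$$-2\kappa<-(\kappa+\kappa')<-2\kappa'.$$
Hence $U-\phi_{c'}(\cdot+h)$ has type $(+,-)$. We have shown that $U\succeq\phi_{c'}$ for every $c'>c$.

When $\kappa'>\kappa$, exchange the roles of $a_n$ and $b_n$. This gives $\phi_{c'}\succeq U$ for $c^*\le c'<c$.

**Step 4: conclusion.** Letting $c'\to c$ gives $U\succeq\phi_c$, and also $\phi_c\succeq U$ if $c>c^*$. If $c=c^*$, the latter relation follows from $S(\tau_n)\succeq v_n(0)$ and the KPP theorem of §2. Since $U(0)=\phi_c(0)$, (5) gives $U=\phi_c$. This completes the proof of Theorem A. ∎

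## 6. Existence

We prove Theorem B. Since (R) implies (R$_\pm$), Theorem A supplies (P$_\pm$). We only need decreasing fronts with the prescribed speeds. The barrier in Step 1 is of the type used in [NR]. The use of steepness in Step 2 follows [N, HR], and the superposition in Step 3 follows [HN, HR].

For $k>0$, put
$$Y_k(t)=\int_0^t\Big(k+\frac{\mu(s)}{k}\Big)ds,\qquad E_k(t,x)=e^{-k(x-Y_k(t))}.$$
Let $u_{k,n}$ solve (1) for $t>-n$ with datum $\min(1,E_k(-n,\cdot))$. It is nonincreasing in $x$, with limits $1$ and $0$. Moreover, for $h\ge0$ and $0<\ell<k$,
$$u_{k,n}\le E_k,\qquad u_{k,n}(t,x)\le e^{kh}u_{k,n}(t,x+h),\qquad u_{k,n}(t)\succeq u_{\ell,n}(t). \tag{12}$$
These properties hold at $t=-n$. They persist by (3), (4) and Sturm's lemma respectively.

**Step 1: reference solutions.** Let $0<\ell<\sqrt{\mu_-}$. Choose $\alpha\in(0,\omega]$ with $(1+\alpha)\ell^2<\mu_-$. If $\ell^2<\mu_+$, require also $(1+\alpha)\ell^2<\mu_+$. By (R), there is $C_0\ge\sup\mu$ with $f(t,u)\ge\mu(t)u-C_0u^{1+\alpha}$. Put
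$$r(t)=\alpha\big(\mu(t)-(1+\alpha)\ell^2\big),\qquad A(t)=C_0\int_{-\infty}^te^{-\int_s^tr}\,ds.$$
Then $1\le A<\infty$, and $A$ is bounded if $\ell^2<\mu_+$. We compute
$$(\partial_t-\partial_{xx}-\mu)\big(E_\ell-AE_\ell^{1+\alpha}\big)=-(A'+rA)E_\ell^{1+\alpha}=-C_0E_\ell^{1+\alpha}.$$
So $(E_\ell-AE_\ell^{1+\alpha})^+$ is a subsolution lying below $\min(1,E_\ell)$. Every subsequential limit $v_\ell$ of $u_{\ell,n}$ is therefore an entire solution with
$$E_\ell-AE_\ell^{1+\alpha}\le v_\ell\le E_\ell. \tag{13}$$
By the strong maximum principle, $v_\ell$ is strictly decreasing in $x$.

If $\ell^2<\mu_+$, then $v_\ell$ is a transition front with position $Y_\ell$. The limit $0$ in (2) is clear from (13). For the limit $1$, note that (13) and monotonicity give $v_\ell\ge\eta$ on $\{x\le Y_\ell(t)\}$, for some $\eta>0$. Take any $t_j$ and any $y_j\to-\infty$. Along a subsequence, $v_\ell(t_j+t,Y_\ell(t_j)+y_j+x)$ converges to an entire solution, with nonlinearity $f_-$, $f_+$ or a time translate of $f$. This solution is at least $\eta$ everywhere, since $Y_\ell$ is Lipschitz. Compare it with the spatially constant solution equal to $\eta$ at time $s$, and let $s\to-\infty$. This shows that it equals $1$.

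**Step 2: a front for each $k\in(0,\sqrt{\mu_-}]$.** Translate $u_{k,n}$ in $x$ so that it equals $1/2$ at $(0,0)$, and let $u_k$ be a subsequential limit. It is an entire solution, nonincreasing in $x$, with $0<u_k<1$. For each $\ell<k$, (12) gives $u_k(t)\succeq v_\ell(t)$, where $v_\ell$ is taken along a further subsequence.

First take $\ell<\min(k,\sqrt{\mu_+})$, so that $v_\ell$ is a transition front. Matching a translate of $v_\ell(t)$ with $u_k(t)$ at any point, (5) shows that $u_k(t)$ has limits $1$ and $0$. Matching them at the level $1/2$ then shows that $u_k$ satisfies (2). So $u_k$ is a transition front.

Next take any $\ell<k$. By (5) and (13), $u_k(0,x)=O(e^{-\ell x})$ as $x\to\infty$. Hence the exponent $\lambda$ of $u_k$ is at least $k$. By (12), $k$ is a lower exponent on $\mathbb R$, so the exponent $\kappa_-$ of $u_k$ is at most $k$. By (6), both equal $k$. Thus $u_k$ has past speed $\Gamma_-(k)$ and future speed $\Gamma_+(\min(k,\sqrt{\mu_+}))$.

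**Step 3: superposition.** Let $\kappa_\pm$ now be the parameters of a given admissible pair. Take the fronts $u^1=u_{\kappa_-}$ and $u^2=u_{\kappa_+}$, with positions $X^1$ and $X^2$. The function $\max(u^1,u^2)$ is a subsolution. The function $\min(1,u^1+u^2)$ is a supersolution, because $g$ is nonincreasing.

Solve (1) from time $-n$ with datum $\max(u^1,u^2)$, and pass to a subsequential limit. We obtain an entire solution, nonincreasing in $x$, with
$$\max(u^1,u^2)\le u\le u^1+u^2.$$
It satisfies (2) with position $\max(X^1,X^2)$, and $u_x<0$ by the strong maximum principle. Since $\kappa_+\le\min(\kappa_-,\sqrt{\mu_+})$, its past and future speeds are
$$\min\big\{\Gamma_-(\kappa_-),\Gamma_-(\kappa_+)\big\}=\Gamma_-(\kappa_-),\qquad 
\max\big\{\Gamma_+(\min(\kappa_-,\sqrt{\mu_+})),\Gamma_+(\kappa_+)\big\}=\Gamma_+(\kappa_+).$$
This proves Theorem B. ∎

**Remark (global mean speeds).** Assume (R). By (8), a front satisfies $(X(t)-X(s))/(t-s)\to c$ as $t-s\to\infty$ exactly when $c_-=c_+=c$. For the pair $(c,c)$ we have $\kappa_\pm=(c-\sqrt{c^2-4\mu_\pm})/2$. This pair is therefore admissible exactly when $\mu_+\le\mu_-$ and $c\ge2\sqrt{\mu_-}$. Together with Theorems A and B, this gives [HR, Corollary 1.6] under (R) alone.

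## References

[A] S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).

[AW] D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).

[B] M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, *Mem. Amer. Math. Soc.* 44 (1983), no. 285.

[BH] H. Berestycki, F. Hamel, Generalized travelling waves for reaction-diffusion equations, *Contemp. Math.* 446 (2007).

[GWZ] H. Guo, K. Wang, M. Zhou, The Hamel–Nadirashvili conjecture for the Fisher–KPP equation, arXiv:2610.27896 (2026).

[H] R. S. Hamilton, A matrix Harnack estimate for the heat equation, *Comm. Anal. Geom.* 1 (1993).

[HN] F. Hamel, N. Nadirashvili, Travelling fronts and entire solutions of the Fisher-KPP equation in $\mathbb R^N$, *Arch. Ration. Mech. Anal.* 157 (2001).

[HNRR] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher-KPP equations, *Netw. Heterog. Media* 8 (2013).

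[HR] F. Hamel, L. Rossi, Admissible speeds of transition fronts for non-autonomous monostable equations, *SIAM J. Math. Anal.* 47 (2015). Numbering follows arXiv:1411.5808.

[HR2] F. Hamel, L. Rossi, Transition fronts for the Fisher-KPP equation, *Trans. Amer. Math. Soc.* 368 (2016); arXiv:1404.2821.

[KPP] A. N. Kolmogorov, I. G. Petrovskii, N. S. Piskunov, Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique, *Bull. Univ. État Moscou, Sér. Internat. A* 1 (1937).

[L] K.-S. Lau, On the nonlinear diffusion equation of Kolmogorov, Petrovsky, and Piscounov, *J. Differential Equations* 59 (1985).

[N] G. Nadin, Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015).

[NR] G. Nadin, L. Rossi, Propagation phenomena for time heterogeneous KPP reaction-diffusion equations, *J. Math. Pures Appl.* 98 (2012).

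[U] K. Uchiyama, The behavior of solutions of some non-linear diffusion equations for large time, *J. Math. Kyoto Univ.* 18 (1978).

[W] F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, *Probab. Theory Related Fields* 109 (1997).
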